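\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsfonts, amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
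\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\def \ge {\geqslant}
\def \le {\leqslant}


\title[Severi--Brauer varieties and hypersurfaces without points]
{Birational automorphisms of Severi--Brauer varieties and of hypersurfaces without points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct birational actions of the groups $\mumu_n$, $\mumu_n^2$, and
$\mumu_n^3$ that are not conjugate to biregular ones on the Severi--Brauer
variety of every non-split cyclic algebra of degree $n\ge 3$. The base field is
arbitrary for the first group, and contains a primitive $n$-th root of unity
for the other two. We deduce that a non-trivial Severi--Brauer variety of
dimension at least $2$ has a finite birational action not conjugate to a
biregular one as soon as it has any non-trivial finite birational action.
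We also obtain the sharp bound $p$ for the Jordan constants of birational
automorphism groups of smooth hypersurfaces of prime degree $p\ge 5$ in $\PP^p$
without points of degree coprime to $p$, in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

A finite group of birational automorphisms of a Severi--Brauer variety $X$ may
or may not be conjugate in $\Bir(X)$ to a subgroup of $\Aut(X)$. For surfaces,
the groups for which this can fail were determined by C.\,Shramov. Here and
below $\mumu_n$ stands for the cyclic group of order~$n$.

\begin{theorem}[{\cite{Sh-SB}, \cite[Proposition~1.1 and Theorem~1.2]{Sh-cubic}}]
\label{theorem:surfaces}
Let $S$ be a non-trivial Severi--Brauer surface in characteristic zero.
A finite subgroup of $\Bir(S)$ that is not conjugate to a subgroup of $\Aut(S)$
is isomorphic to $\mumu_3$, $\mumu_3^2$, or $\mumu_3^3$. Each of these groups
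arises in this way for some surface over some field.
\end{theorem}

Later A.\,Vikulova \cite{Vikulova} showed that $\mumu_3^2$ acts birationally on
every Severi--Brauer surface over a perfect field of characteristic other than
$2$ and $3$, and that $\mumu_3^3$ does so exactly when the field contains a
primitive cubic root of unity. A.\,Sonina \cite{Sonina-Bir} treated surfaces in
positive characteristic different from $3$. All these results rest on the
geometry of smooth cubic surfaces. In higher dimensions, finite groups of
\emph{biregular} automorphisms were studied in \cite{SV}, \cite{Savelyeva},
and~\cite{Sonina-Aut}.

Our main result extends the existence part of Theorem~\ref{theorem:surfaces},
that is, \cite[Theorem~1.2]{Sh-cubic}, to all dimensions and all
characteristics.

\begin{theorem}\label{theorem:main}
Let $A$ be a central simple algebra over an arbitrary field $\KK$, and let $X$
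be its Severi--Brauer variety. Suppose that $A$ contains a cyclic field
extension of $\KK$ of degree $m\ge 3$, and that $m$ is not coprime to the period
of~$A$.
\begin{itemize}
\item[(i)] There is a subgroup $G\cong\mumu_m$ of $\Bir(X)$ that is not
conjugate to a subgroup of~$\Aut(X)$.

\item[(ii)] If $\KK$ contains a primitive $m$-th root of unity, then there are
also such subgroups $G\cong\mumu_m^2$ and $G\cong\mumu_m^3$.
\end{itemize}
Moreover, in each case there is no $G$-equivariant rational map
$X\dashrightarrow X$, dominant or not, for which the action on the target is
biregular.
\end{theorem}

The theorem applies to every non-split cyclic algebra of degree $m\ge 3$. Hence
it applies to every non-trivial Severi--Brauer variety of dimension at least $2$
over a number field, since central simple algebras over such fields are cyclic
\cite[\S18.6]{Pierce}. If $A$ is a division algebra of degree $m$, the group
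$\mumu_m^3$ from assertion~(ii) is not even isomorphic to a subgroup of
$\Aut(X)$, see Lemma~\ref{lemma:abelian}.

If the group is not prescribed, then no assumption on the algebra is needed
beyond the obviously necessary ones (for a conic one has $\Bir(X)=\Aut(X)$).

\begin{theorem}\label{theorem:dichotomy}
Let $X$ be a non-trivial Severi--Brauer variety of dimension at least $2$ over
an arbitrary field. If $\Bir(X)$ has a non-trivial finite subgroup, then it has
a finite cyclic subgroup that is not conjugate to a subgroup of~$\Aut(X)$.
\end{theorem}

For division algebras of composite degree, a finite list as in
Theorem~\ref{theorem:surfaces} cannot exist.

\begin{proposition}\label{proposition:composite}
Let $n$ be a composite number, and let $\ell\equiv 1\pmod n$ be a prime. There
is a division algebra of degree $n$ over a field of characteristic zero, with
Severi--Brauer variety $X$, such that $\Bir(X)$ has a finite subgroup of order
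divisible by $\ell$ that is not isomorphic to any subgroup of~$\Aut(X)$.
\end{proposition}

Two questions are left open here. We do not determine whether $\mumu_p$,
$\mumu_p^2$, and $\mumu_p^3$ make up the whole list in characteristic zero when
the degree is a prime $p\ge 5$. Nor do we know whether $\Bir(X)$ can be torsion
free; in prime degree this would require a non-cyclic division algebra.

The second main result of \cite{Sh-cubic} concerns a smooth cubic surface $S$
without points over a field of characteristic zero. By
\cite[Theorem~1.4]{Sh-cubic}, the group $\Aut(S)$ is abelian, and finite
subgroups of $\Bir(S)$ have normal abelian subgroups of index at most~$3$, the
bound being sharp. Other del Pezzo surfaces were considered in \cite{ShVi}
and~\cite{STV}. According to \cite{AS}, a cubic surface without points has no
points of degree coprime to $3$. With the assumption put in this form, we can
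replace $3$ by any odd prime.

\begin{theorem}\label{theorem:hypersurface}
Let $p$ be an odd prime, and let $X\subset\PP^p$ be a smooth hypersurface of
degree $p$ over a field of characteristic zero. Suppose that $X$ has no points
of degree coprime to~$p$.
\begin{itemize}
\item[(i)] Either $\Aut(X)$ embeds into $\mumu_p^p$, or it has a normal cyclic
subgroup of index $1$ or $p$ whose order divides $(p-1)^p+1$. In both cases its
Sylow $p$-subgroups are abelian.

\item[(ii)] Every finite subgroup of $\Bir(X)$ contains a normal abelian
subgroup of index at most~$p$.

\item[(iii)] For each $p\ge 5$ there is such a hypersurface over a suitable
field, and a subgroup of $\Aut(X)$ that has no abelian subgroups of index less
than~$p$.
\end{itemize}
\end{theorem}

Thus $p$ is the sharp bound for the Jordan constant of $\Bir(X)$. The
commutativity of $\Aut(X)$ is special to cubic surfaces, and assertion~(i)
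explains it by the equality $2^3+1=3^2$.

\smallskip
The paper is organized in the following way.
Section~\ref{section:SB} collects facts on Severi--Brauer varieties.
In Section~\ref{section:example} we realize our groups on a hypersurface given by
an equality of two norms, and in Section~\ref{section:Cl} we compute its divisor
class group. Theorem~\ref{theorem:main} is proved in
Section~\ref{section:fibrations}, Theorem~\ref{theorem:dichotomy} in
Section~\ref{section:involutions}, and Proposition~\ref{proposition:composite}
in Section~\ref{section:composite}. Section~\ref{section:Jordan} is independent
of the others and contains the proof of Theorem~\ref{theorem:hypersurface}.

\smallskip
\textbf{Notation and conventions.}
We write $\bar{\KK}$ and $\KK^s$ for the algebraic and the separable closure
of $\KK$, and $X_{\LL}$ for the base change of $X$ to a field $\LL$.
The degree of a closed point is the degree of its residue field.
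The space of lines in a vector space $V$ is denoted by $\PP(V)$.
A finite extension $\LL/\KK$ is often regarded as an affine space over $\KK$, so
that the norm $\Nm$ and the trace $\Tr$ are polynomials on it.
The period of an algebra $A$ is the order of its class $[A]\in\Br(\KK)$.
Note that a field with non-trivial Brauer group is infinite.

\section{Severi--Brauer varieties}
\label{section:SB}

This section contains standard material, for which our reference is \cite{GS}.
If $X$ corresponds to an algebra $A$, then $\Aut(X)\cong A^*/\KK^*$, and $X$ has
a $\KK$-point if and only if $[A]=0$.

Let $Y$ be a geometrically integral variety over $\KK$, and let $\LL/\KK$ be a
Galois extension such that all invertible functions on $Y_{\LL}$ are constant.
The Hochschild--Serre spectral sequence provides a homomorphism
$$
\delta\colon\Pic(Y_{\LL})^{\Gal(\LL/\KK)}\to\Br(\KK)
$$
that commutes with pull-backs and vanishes on the image of $\Pic(Y)$. If $Y$ is
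the Severi--Brauer variety of an algebra $A$ split by $\LL$, then, with an
appropriate sign convention, $\delta$ takes the hyperplane class to $[A]$; see
\cite[\S5.4]{GS}. Applying this to the domain of a rational map, we get the
following.

\begin{lemma}\label{lemma:degree}
Let $X_1$ and $X_2$ be the Severi--Brauer varieties of algebras $A_1$ and $A_2$.
If a rational map $X_1\dashrightarrow X_2$ is given over $\KK^s$ by forms of
degree $e$ without a common factor, then $[A_2]=e[A_1]$.
\end{lemma}

\begin{lemma}\label{lemma:norm-model}
Let $X$ be a non-trivial Severi--Brauer variety of dimension $m-1$ split by a
cyclic extension $\LL/\KK$ of degree $m$. Then $X$ has an open subset isomorphic
to the hypersurface
$$
U=\{\Nm(z)=a\}\subset\LL,
$$
where $a\in\KK^*$ is not a norm from $\LL$.
\end{lemma}

\begin{proof}
The algebra of $X$ is cyclic. So for some $a\in\KK^*$ the variety $X$ is the
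twist of $\PP^{m-1}$ by the cocycle that sends a generator of $\Gal(\LL/\KK)$ to
$$
(w_0:\ldots:w_{m-1})\mapsto (aw_{m-1}:w_0:\ldots:w_{m-2}),
$$
see \cite[\S\S2.5, 4.7]{GS}. The functions $z_i=w_i/w_{i+1}$ for $i\le m-2$ and
$z_{m-1}=aw_{m-1}/w_0$ identify the complement of the coordinate hyperplanes
with the hypersurface $\prod z_i=a$. The cocycle permutes them cyclically, so
the twist of this hypersurface is $U$. Since $X$ has no $\KK$-points, $a$ is
not a norm.
\end{proof}

\begin{lemma}[{cf. \cite[\S4]{SV}}]\label{lemma:abelian}
Let $A$ be a central division algebra of degree $n$ over a field $\KK$ that
contains a primitive $e$-th root of unity. Then a finite abelian subgroup
$B\subset A^*/\KK^*$ of exponent dividing $e$ has order at most~$n^2$.
\end{lemma}

\begin{proof}
It is enough to check that representatives of the elements of $B$ are linearly
independent. Take a shortest linear relation; we may assume that it involves
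$1$. Conjugation by any representative multiplies the terms of the relation by
scalars and fixes $1$. By minimality all these scalars are equal to $1$, so the
terms commute. They generate a Kummer extension of $\KK$, and its Galois group
acts on them by pairwise different characters. Hence they are linearly
independent, a contradiction.
\end{proof}

\section{Main example}
\label{section:example}

Here we build a birational model on which the groups from
Theorem~\ref{theorem:main} act linearly.

Let $X$, $\LL$, $a$, and $U$ be as in Lemma~\ref{lemma:norm-model}, with
$m\ge 3$. Choose a generator $\sigma$ of $\Gal(\LL/\KK)$ and an element $\theta$
with $\LL=\KK(\theta)$. Put
$$
V_1=\{x\in\LL\mid \Tr(x)=0\},\qquad V_2=\KK+\KK\theta,
$$
and let $Y\subset\PP(V_1\oplus V_2)\cong\PP^m$ be the hypersurface of degree $m$
with equation
\begin{equation}\label{eq:Y}
\Nm(x)=a\Nm(y),\qquad x\in V_1,\quad y\in V_2.
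\end{equation}
For $i\in\ZZ/m\ZZ$, the embeddings $\sigma^i$ define coordinates $z_i$ on the
affine space $\LL$ after the base change to $\LL$. Denote their restrictions to
$V_1$ and $V_2$ by $x_i$ and $y_i$. The only linear relation between the $x_i$
is $\sum x_i=0$. Writing $y=s+t\theta$, we have $y_j=s+\theta_jt$, where the
elements $\theta_j=\sigma^j(\theta)$ are distinct. In particular, the $2m$
linear forms $x_i$, $y_j$ are pairwise non-proportional.
Equation~\eqref{eq:Y} becomes $\prod x_i=a\prod y_j$.

\begin{lemma}\label{lemma:birational}
The hypersurface $Y$ is geometrically integral, and $(x:y)\mapsto x/y$ is a
birational map from $Y$ to $U$. Thus $Y$ is birational to~$X$.
\end{lemma}

\begin{proof}
For $t=0$ the equation of $Y$ restricts to $as^m-\prod x_i$, which is irreducible
over $\bar{\KK}$ by Eisenstein's criterion. This gives the first assertion.
For $z\in U$ set
$$
y(z)=\Tr(\theta z)-\theta\Tr(z)\in V_2.
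$$
The coordinates of $y(z)$ are non-zero linear forms in $z$, so $y(z)$ is
invertible for a general $z\in U$. Since $\Tr(z\,y(z))=0$, the formula
$z\mapsto (z\,y(z):y(z))$ defines a rational section of our map. It remains to
note that $\dim Y=\dim U$.
\end{proof}

The subspace $V_1$ and the norm are $\sigma$-invariant, so $Y$ has an
automorphism
$$
g_1\colon (x:y)\mapsto(\sigma(x):y)
$$
of order $m$. If $\KK$ contains a primitive $m$-th root of unity $\zeta$, we
choose $\theta$ with $\sigma(\theta)=\zeta\theta$. Then $V_2$ is
$\sigma$-invariant as well, and we get two more automorphisms
$$
g_2\colon (x:y)\mapsto(x:\sigma(y)),\qquad g_3\colon (x:y)\mapsto(\zeta x:y).
$$

\begin{lemma}\label{lemma:group}
In the latter case $g_1$, $g_2$, and $g_3$ generate a group isomorphic
to~$\mumu_m^3$.
\end{lemma}

\begin{proof}
These automorphisms commute, and their $m$-th powers are trivial. The linear map
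$g_1^ig_2^jg_3^k$ multiplies the vectors $1,\theta\in V_2$ and
$\theta,\theta^2\in V_1$ by $1$, $\zeta^j$, $\zeta^{i+k}$, and $\zeta^{2i+k}$,
respectively. So it is scalar only if $m$ divides $i$, $j$, and~$k$.
\end{proof}

\begin{remark}
Writing $z$ as $x/y$ is a form of Cauchy's rational interpolation. For $m=3$,
equation~\eqref{eq:Y} is the classical Cayley--Salmon equation of a cubic
surface. If $m=3$, $\theta^3=\mu/\lambda$, and $a=-\mu^3/\lambda^2$, then $Y$ is
the surface $\lambda x^3+\lambda^2y^3+\mu z^3+\mu^2t^3=0$ of
\cite[\S3]{Sh-cubic}. There, non-conjugacy is derived from equivariant
birational rigidity. For $m\ge 4$ the hypersurface $Y$ is singular, and we will
use divisor classes instead.
\end{remark}

\section{Divisor classes}
\label{section:Cl}

We keep the notation of Section~\ref{section:example}. Our aim is to find the
$g_1$-invariant divisor classes on $Y_{\LL}$. Let
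$$
B=\LL[z_0,\ldots,z_{m-1}]\big/\big(\textstyle\prod z_i-a\big)
$$
be the coordinate ring of $U_{\LL}$, and set $\alpha=\sum z_i$ and
$\beta=\sum\theta_iz_i$.

\begin{lemma}\label{lemma:domain}
The ring $B/(\alpha,\beta)$ is a domain.
\end{lemma}

\begin{proof}
We have to show that $\prod z_i-a$ is an irreducible polynomial on the linear
space $\Lambda$ given by $\alpha=\beta=0$. A non-trivial linear combination of
$\alpha$ and $\beta$ involves at least $m-1$ of the variables. Hence for
$m\ge 4$ the restrictions of the $z_i$ to $\Lambda$ are non-zero and pairwise
non-proportional, and Eisenstein's criterion applies to the homogenization of
our polynomial.

For $m=3$ the space $\Lambda$ is the line spanned by an element $v\in\LL^*$ with
$\Tr(v)=\Tr(\theta v)=0$. Our polynomial is proportional to $T^3-c$, where
$c=a/\Nm(v)$. Suppose that it has a root in $\LL$. Then either it has a root in
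$\KK$, or it is the minimal polynomial of a generator of $\LL$. In both cases
$c$ is a norm from $\LL$. So $a$ is a norm too, which is false.
\end{proof}

Let $R$ be the homogeneous coordinate ring of $Y_{\LL}$, and let
$R'=R[1/\prod y_j]$. These rings are domains by Lemma~\ref{lemma:birational}.

\begin{lemma}\label{lemma:UFD}
The ring $R'$ is factorial. Its group of units is generated by $\LL^*$ and the
elements $x_i$ and~$y_j$.
\end{lemma}

\begin{proof}
The substitution $x_i=z_iy_i$ gives
$$
R'=B\big[s,t,1/\textstyle\prod y_j\big]\big/(s\alpha+t\beta).
$$
Put $\lambda_j=\beta-\theta_j\alpha=\sum_{i\neq j}(\theta_i-\theta_j)z_i$. The
identity
$$
y_j\lambda_k-y_k\lambda_j=(\theta_j-\theta_k)(s\alpha+t\beta)
$$
shows that the element $w=\lambda_j/y_j$ of $R'$ does not depend on $j$. It
follows that $\beta=ws$, $\alpha=-wt$, and $(w)=(\alpha,\beta)$. Therefore
$$
R'/(w)\cong\big(B/(\alpha,\beta)\big)\big[s,t,1/\textstyle\prod y_j\big],
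\qquad
R'[1/w]\cong B\big[1/\textstyle\prod\lambda_j\big][w,w^{-1}].
$$
The first ring is a domain by Lemma~\ref{lemma:domain}, so $w$ is a prime
element. The second ring is factorial, because $B$ is a ring of Laurent
polynomials. By Nagata's criterion $R'$ is factorial.

For each $j$, the ring $B$ is the ring of Laurent polynomials in the $z_i$ with
$i\neq j$, and $\lambda_j$ is a linear form in these variables with $m-1\ge 2$
terms. So $\lambda_j$ is prime in $B$. Hence the units of $R'[1/w]$ are generated
by $\LL^*$, the $z_i$, the $\lambda_j$, and $w$; equivalently, by $\LL^*$, the
$x_i$, the $y_j$, and $w$. The elements $x_i$ and $y_j$ are invertible in $R'$,
while $w$ is prime. This proves the second assertion.
\end{proof}

\begin{corollary}\label{corollary:Cl}
The variety $Y_{\LL}$ is normal, and every $g_1$-invariant class in
$\Cl(Y_{\LL})$ is an integer multiple of the hyperplane class~$h$.
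\end{corollary}

\begin{proof}
The prime ideals of height one in $R$ that contain $\prod y_j$ are the ideals
$P_{ij}=(x_i,y_j)$. In the localization at $P_{ij}$ the elements $x_i$ and $y_j$
differ by a unit, so each of them generates the maximal ideal. Together with
Lemma~\ref{lemma:UFD} this shows that $R$ is regular in codimension one. Being a
hypersurface ring, it is normal. Also,
$$
\operatorname{div}(x_i)=\sum_jP_{ij},\qquad
\operatorname{div}(y_j)=\sum_iP_{ij}.
$$
By Lemma~\ref{lemma:UFD}, the group $\Cl(R)$ is generated by the $P_{ij}$, and
these $2m$ divisors generate all the relations. Using
\cite[Exercise~II.6.3]{Hartshorne}, we obtain
$$
\Cl(Y_{\LL})/\ZZ h\cong\Cl(R)\cong M\otimes M,\qquad
M=\ZZ^m/\ZZ(1,\ldots,1).
$$
The automorphism $g_1$ permutes the coordinates of the first factor cyclically
and acts trivially on the second one. Hence $1+g_1+\ldots+g_1^{m-1}$ annihilates
$M\otimes M$. As this group is torsion free, it has no non-zero invariant
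elements.
\end{proof}

The obstruction used in the next proof is a version of the Amitsur subgroup,
cf.~\cite{BCDP}.

\begin{proposition}\label{proposition:no-map}
Let $X'$ be a non-trivial Severi--Brauer variety of any dimension over $\KK$
with a biregular action of the group $\langle g_1\rangle$, not necessarily
faithful. Then there is no equivariant rational map
$\phi\colon Y\dashrightarrow X'$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ exists. Since $Y_{\LL}$ is rational, $X'$ has an
$\LL$-point, and $X'_{\LL}$ is a projective space. Let $H$ be its hyperplane
class. Let $Y^\circ\subset Y$ be the set of regular points at which $\phi$ is
defined. It is open and $g_1$-invariant, and its complement has codimension at
least $2$. Thus invertible functions on $Y^\circ_{\LL}$ are constant, and
$\Pic(Y^\circ_{\LL})=\Cl(Y_{\LL})$. The class $\phi^*H$ is $g_1$-invariant, so
it is a multiple of $h$ by Corollary~\ref{corollary:Cl}. But $h$ comes from
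$\Pic(Y^\circ)$. Therefore $\delta(H)=\delta(\phi^*H)=0$, which contradicts the
non-triviality of~$X'$.
\end{proof}

\section{Fibrations}
\label{section:fibrations}

To pass from cyclic algebras to Theorem~\ref{theorem:main}, we use the fibration
associated with a subfield. Constructions of this kind go back to P.\,Roquette,
see \cite{Roquette} and~\cite{Krashen}.

\begin{lemma}\label{lemma:fibration}
Let $X$ be the Severi--Brauer variety of an algebra $A$ of degree $n$, and let
$\LL=\KK(\theta)\subset A$ be a subfield, possibly inseparable, of degree $m$
over $\KK$. There is a dominant rational map $\pi\colon X\dashrightarrow Z$ to a
geometrically integral variety of dimension $n-m$, with function field $\FF$,
that has the following properties.
\begin{itemize}
\item[(i)] The generic fiber of $\pi$ is birational to the Severi--Brauer
variety $X_1$ of an algebra $A_1$ of degree $m$ over $\FF$ such that
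$[A_1]=[A\otimes\FF]$ and $A_1$ contains the field $\LL\otimes\FF$.

\item[(ii)] If $m$ is not coprime to the period of $A$, then
$[A\otimes\FF]\neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A\otimes\KK^s=\End(W)$ and $X_{\KK^s}=\PP(W)$, and put
$\Lambda=\LL\otimes\KK^s$. The $\Lambda$-module $W^{\oplus n}\cong
A\otimes\KK^s$ is free, and so $W\cong\Lambda^r$ with $r=n/m$. Sending a general
point $w$ to the linear subspace $\PP(\Lambda w)$ defines over $\KK$ a rational
map $\pi$ from $X$ to a form of a Grassmannian. Let $Z$ be the closure of its
image. Over $\KK^s$, in a suitable chart, $\pi$ is the map
$$
(w_1:\ldots:w_r)\mapsto(w_2/w_1,\ldots,w_r/w_1)\in\Lambda^{r-1}.
$$
Hence $Z$ is geometrically integral, and the generic fiber of $\pi$ is open in a
twisted linear subvariety $X_1\subset X_{\FF}$ of dimension $m-1$. Such a
subvariety has the same Brauer class as $X_{\FF}$, see \cite[\S5.3]{GS}.
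Since $X_1$ is a form of the projectivization of a $\Lambda$-submodule, its
algebra contains $\LL\otimes\FF$. This proves~(i).

Suppose that $[A\otimes\FF]=0$. Then there is a rational map
$Z\dashrightarrow X$. Its composition with $\pi$ is given over $\KK^s$ by a
vector $\Phi$ of forms of some degree $e$ without a common factor. By
Lemma~\ref{lemma:degree}, the number $e$ is congruent to $1$ modulo the period
of $A$. Let $T=\{\Nm\neq 0\}\subset\LL$ be the multiplicative group of $\LL$,
viewed as an algebraic group over $\KK$. The map $\pi$ is $T$-invariant, so
$\Phi(\tau w)=\chi(\tau)\Phi(w)$ for a character $\chi$ of $T_{\KK^s}$. This
character is determined by the map and by the embedding $\LL\subset A$, and thus
it is defined over~$\KK$. The polynomial $\Nm$ is irreducible over $\KK$,
because $\Nm(t-\theta)$ is the minimal polynomial of $\theta$. Therefore $\chi$,
being an invertible function on $T$ with $\chi(1)=1$, is a power of $\Nm$.
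Restricting to scalars, we see that $m$ divides $e$. So $m$ is coprime to the
period of $A$, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Apply Lemma~\ref{lemma:fibration} to the given cyclic extension $\LL\subset A$.
The varieties $X_1$ and $X_{\FF}$ are non-trivial, and $X_1$ is split by the
cyclic extension $\LL\otimes\FF$ of degree $m$. Perform the construction of
Section~\ref{section:example} for $X_1$ over $\FF$. Let $G$ be the group
$\langle g_1\rangle$ in case~(i), and one of the groups
$\langle g_1,g_2\rangle$ and $\langle g_1,g_2,g_3\rangle$ in case~(ii). By
Lemmas~\ref{lemma:birational} and~\ref{lemma:group}, it has the required
isomorphism type, and
$$
G\subset\Bir(X_1)\subset\Bir(X).
$$
A $G$-equivariant rational map $X\dashrightarrow X$ with a biregular action on
the target would restrict to a $g_1$-equivariant rational map
$X_1\dashrightarrow X_{\FF}$. This is excluded by
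Proposition~\ref{proposition:no-map}. In particular, $G$ is not conjugate to a
subgroup of~$\Aut(X)$.
\end{proof}

\section{Involutions}
\label{section:involutions}

Before proving Theorem~\ref{theorem:dichotomy}, we treat two situations in
which the required group can be generated by an involution.

\begin{lemma}\label{lemma:conic}
In the notation of Lemma~\ref{lemma:fibration}, suppose that $m=2<n$ and
$[A\otimes\FF]\neq 0$. Then $\Bir(X)$ contains an involution that is not
conjugate to an element of~$\Aut(X)$.
\end{lemma}

\begin{proof}
Here $A_1$ is a quaternion division algebra. On the space of its elements of
reduced trace zero, $q\mapsto q^2\in\FF$ is an anisotropic quadratic form that
defines a smooth conic. Taking a line transversal to this conic, we find
elements $q_1$ and $q_2$ of this space such that $f(w)=(q_1+wq_2)^2$ is a
separable quadratic polynomial in~$w$.

Let $\FF'=\bar{\KK}(Z)$. We claim that $f(w)$ is not a square in $\FF'$ for some
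$w\in\FF$. Write $f(w)=c(w-\rho)(w-\rho')$ over the splitting field $\FF''$ of
$f$ over $\FF'$. Since $\dim Z>0$ and $\FF''/\FF'$ is separable, there is
$s\in\FF$ with $d(s-\rho)\neq 0$ in $\Omega^1_{\FF''/\bar{\KK}}$. Choose a
smooth variety over $\bar{\KK}$ with function field $\FF''$ on which $c$ and
$\rho-\rho'$ are invertible functions and $s-\rho$ is a smooth morphism to the
affine line. As $\KK$ is infinite, $s-\rho$ attains some value $\kappa\in\KK$.
For $w=s-\kappa$ the function $f(w)$ has a simple zero along the corresponding
fiber, and the claim follows.

For this $w$, the element $q=q_1+wq_2$ is not central, and it defines an
involution in $\Aut(X_1)\subset\Bir(X)$. Suppose that this involution is
conjugate to some $g\in\Aut(X)$. Then there is an equivariant morphism
$X_1\to X_{\FF}$. Over $\FF'$ both varieties are projective spaces, and the
morphism is given by a vector $\Phi$ of binary forms of some degree $e$ without
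a common factor. By Lemma~\ref{lemma:degree} the number $e$ is odd. Regard $q$
as a $2\times 2$ matrix over $\FF'$, and represent $g$ by a matrix over
$\bar{\KK}$ with $g^2=1$. Then $\Phi(qv)=\lambda g\Phi(v)$ for some
$\lambda\in\FF'$. Applying this twice, we get $f(w)^e=\lambda^2$, which
contradicts the choice of~$w$.
\end{proof}

The next lemma uses the cohomological invariant of \cite{BP}. Its invariance is
checked by an argument that needs no resolution of singularities,
cf.~\cite[Appendix~2.A]{CTS}.

\begin{lemma}\label{lemma:non-division}
Let $X$ be a non-trivial Severi--Brauer variety whose algebra is not a division
algebra. Then $\Bir(X)$ contains an involution that is not conjugate to an
element of~$\Aut(X)$.
\end{lemma}

\begin{proof}
Let $X_0$ be the Severi--Brauer variety of the underlying division algebra. Then
$X$ is birational to $X_0\times\PP^r$, see \cite[Theorem~28]{Kollar}, and
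$r\ge\dim X_0+1\ge 2$. Let $S$ be the blow up of $\PP^2$ at eight general
$\KK$-points. Then $X$ is birational to $Y=X_0\times\PP^{r-2}\times S$. Let
$G\cong\mumu_2$ act on $Y$ by the Bertini involution of $S$, that is, by the
inversion on the elliptic curves of the pencil $|-K_S|$. One has
$\Pic(S)=\ZZ K_S\oplus K_S^{\perp}$, and the involution acts on the second
summand by $-1$. Hence $H^1(G,\Pic(Y_{\bar{\KK}}))\neq 0$.

Suppose that $Y_{\bar{\KK}}$ is $G$-birational to a projective space with a
biregular action, and let $\hat{Y}$ be the normalization of the graph. Each of
the two projections decomposes the $G$-module $\Cl(\hat{Y})$ into the direct sum
of the Picard group of its smooth target and the free abelian group on the
exceptional divisors. So $\Pic(Y_{\bar{\KK}})$ is a direct summand of a
permutation module, and its first cohomology vanishes. This is a contradiction.
\end{proof}

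We will also need the cyclicity criterion of A.\,Albert, which is valid in any
characteristic.

\begin{theorem}[{see \cite[Chapters~VII and~XI]{Albert}}]\label{theorem:Albert}
A central division algebra of prime degree $\ell$ is cyclic provided that it
contains a non-central element whose $\ell$-th power is central.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:dichotomy}]
By Lemma~\ref{lemma:non-division} we may assume that $X$ corresponds to a
division algebra $A$. The group $\Bir(X)$ has an element of some prime order
$\ell$. If it is not conjugate to an automorphism, we are done. Otherwise there
is $\theta\in A\setminus\KK$ with $c=\theta^\ell\in\KK$. The degree $m>1$ of the
field $\LL=\KK(\theta)$ divides the degree of $A$. The degree and the period of
a division algebra have the same prime divisors, so Lemma~\ref{lemma:fibration}
gives a non-split algebra $A_1$ of degree~$m$.

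This algebra is cyclic. Indeed, if $c$ is an $\ell$-th power in $\KK$, then
$\LL$ is generated by an $\ell$-th root of unity and is cyclic over $\KK$. If it
is not, then the polynomial $T^\ell-c$ is irreducible, $m=\ell$, and
Theorem~\ref{theorem:Albert} applies.

If $m=2$, we conclude by Lemma~\ref{lemma:conic}. If $m\ge 3$, the construction
of Section~\ref{section:example} gives an element
$g_1\in\Bir(X_1)\subset\Bir(X)$ of order $m$. As in the proof of
Theorem~\ref{theorem:main}, Proposition~\ref{proposition:no-map} shows that it
is not conjugate to an element of~$\Aut(X)$.
\end{proof}

\section{Composite degrees}
\label{section:composite}

Proposition~\ref{proposition:composite} follows from the two examples below. In
both of them $\ell\equiv 1\pmod n$ is a prime, and $\xi$ is a primitive
$\ell$-th root of unity.

\begin{example}
Let $n\neq 4$ be composite, and write $n=dm$ with $d\ge 2$ and $m\ge 3$. Let
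$\zeta$ be a primitive $n$-th root of unity. Let $\sigma$ be an automorphism of
the field $\LL_0=\QQ(\zeta,\xi)(t_1,\ldots,t_n)$ that fixes $\zeta$, has order
$d$ on $\QQ(\xi)$, and permutes the variables $t_i$ cyclically. Adjoin a
$\sigma$-invariant variable $a$, and set $\LL=\LL_0(a)$ and $\KK=\LL^\sigma$.
The cyclic algebra $A=(\LL/\KK,\sigma,a)$ is a central localization of the skew
polynomial ring $\LL_0[v;\sigma]$, where $v^n=a$. So it has no zero divisors,
and is a division algebra of degree $n$. By Lemma~\ref{lemma:norm-model}, its
Severi--Brauer variety $X$ is birational to a hypersurface $U=\{\Nm(z)=a'\}$
with $a'\in\KK^*$.

Let $\LL'=\KK(\xi)$, which is the fixed field of $\sigma^d$, and let $\Tr'$ be
the trace of $\LL/\LL'$. Choose $\theta\in\LL^*$ with
$\sigma(\theta)=\zeta\theta$. The subspaces $V_1=\ker\Tr'$ and
$V_2=\LL'+\LL'\theta$ are $\sigma$-invariant, and $\theta,\theta^2\in V_1$.
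Define $\hat{Y}\subset V_1\oplus V_2$ by the equation $\Nm(x)=a'\Nm(y)$. As in
Lemma~\ref{lemma:birational}, it is geometrically integral, and the map
$(x,y)\mapsto x/y$ to $U$ has a rational section given by
$y(z)=\Tr'(\theta z)-\theta\Tr'(z)$. For a general $z$, the solutions $y\in V_2$
of $\Tr'(zy)=0$ are the $\LL'$-multiples of $y(z)$. Thus $U$ is a birational
quotient of $\hat{Y}$ by the multiplicative group of $\LL'$, viewed as a torus
over $\KK$ that acts on $x$ and $y$ simultaneously.

One has $\Nm(\xi)=1$, since this is a $\sigma$-invariant $\ell$-th root of
unity. Hence $\hat{Y}$ has the automorphisms
\begin{align*}
g_1(x,y)&=(\sigma^d(x),y), & g_2(x,y)&=(\sigma(x),\sigma(y)),\\
g_3(x,y)&=(\zeta x,y), & g_4(x,y)&=(\xi x,y).
\end{align*}
They normalize the torus and so descend to elements of $\Bir(X)$. The first
three commute and normalize $\langle g_4\rangle\cong\mumu_\ell$. Thus we get a
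finite group $G\subset\Bir(X)$ of order divisible by~$\ell$.

Suppose that $g_1^ig_2^jg_3^k$ acts trivially on $U$. Then
$$
\zeta^k\sigma^{di+j}(x)/x=\sigma^j(y)/y
$$
on $\hat{Y}$. This identity is not affected by rescaling $x$, so it holds on
$V_1\oplus V_2$. Substituting $y=1,\theta$ and $x=\theta,\theta^2$, we find that
$n$ divides $j$, $di$, and $k$. Therefore $G$ contains
$\mumu_m\times\mumu_n^2$, and by Lemma~\ref{lemma:abelian} it does not embed
into~$\Aut(X)$.
\end{example}

\begin{example}
Let $n=4$. Put $\KK=\QQ(\xi+\xi^{-1})(a_1,a_2,b_2)$, where $a_1$, $a_2$, and
$b_2$ are variables, and let $b_1=(\xi-\xi^{-1})^2$. The tensor product
$A=(a_1,b_1)\otimes(a_2,b_2)$ of quaternion algebras is a central localization
of a skew polynomial ring in two variables over the field
$\QQ(\xi)(\sqrt{b_2})$, so it is a division algebra. Let $D=\diag(1,-1)$, and
let $P$ be the $2\times 2$ matrix that swaps the coordinates. The matrices
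$D\otimes 1$, $P\otimes 1$, $1\otimes D$, $1\otimes P$ generate a subgroup
$H\cong\mumu_2^4$ of $\PGL_4(\KK)$. The Severi--Brauer variety $X$ of $A$ is the
twist of $\PP^3$ by the homomorphism $\Gal(\bar{\KK}/\KK)\to H$ whose components
are the quadratic characters of $a_1$, $b_1$, $a_2$, $b_2$, in this order.

The group $H$ is abelian and commutes with the Cremona involution $\iota$ that
inverts all four coordinates. So $H\times\langle\iota\rangle\cong\mumu_2^5$
descends to $X$. The element $\tau=\diag(\xi,\xi^{-1})\otimes 1$ descends as
well: a Galois automorphism inverts $\tau$ exactly when its image in $H$ does so
by conjugation. We obtain a subgroup $\mumu_\ell\rtimes\mumu_2^5$ of $\Bir(X)$.
By Lemma~\ref{lemma:abelian} it does not embed into~$\Aut(X)$.
\end{example}

\section{Hypersurfaces of prime degree}
\label{section:Jordan}

We turn to Theorem~\ref{theorem:hypersurface}. Let $X$ be as in that theorem,
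and set $q=(p-1)^p+1$.

The properties listed in assertion~(i) are inherited by subgroups. So, to prove
it, we may replace the base field by the fixed field $\KK$ of a Sylow pro-$p$
subgroup of its absolute Galois group. Then $X(\KK)=\varnothing$, and the degree
of every finite extension of $\KK$ is a power of $p$. In particular, $\KK$
contains all roots of unity of orders dividing $p$ or $p-1$.

The group $G=\Aut(X)$ is finite by \cite{MM}. Since $X$ is anticanonically
embedded, $G$ acts on a space $V$ of dimension $p+1$ such that
$X=\{f=0\}\subset\PP(V)$. The form $f$ has no non-trivial zeros over $\KK$.
Suppose that a subgroup $H\subset G$ preserves a line $\KK v\subset V$. Twisting
$V$ by a character, we may assume that $H$ fixes $v$. Then $H$ preserves $f$,
because $f(v)\neq 0$, and acts faithfully on an invariant complement $W$ of
$\KK v$. We say in this case that the action of $H$ is \emph{normalized}. The
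action of an abelian subgroup can always be normalized, as the dimensions of its
irreducible representations over $\KK$ are powers of~$p$.

The use of smoothness in the next lemma is standard, cf.~\cite{GL}.

\begin{lemma}\label{lemma:abelian-hypersurface}
Let $H\subset G$ be an abelian subgroup with a normalized action. Then one of
the following holds.
\begin{itemize}
\item[(a)] The group $H$ embeds into $\mumu_p^p$.

\item[(b)] The group $H$ is cyclic of order dividing $q$, and the subalgebra
$\LL\subset\End(W)$ generated by $H$ is a cyclic field extension of $\KK$ of
degree~$p$.
\end{itemize}
\end{lemma}

\begin{proof}
The representation $W$ is either a sum of lines or irreducible. In the former
case, $f$ does not vanish on any of these lines, so all eigenvalues are $p$-th
roots of unity and (a) holds.

In the latter case $\LL$ is a field of degree $p$, the group $H\subset\LL^*$ is
generated by a root of unity $\xi$, and $\LL=\KK(\xi)$ is cyclic over $\KK$. As
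$\xi\notin\KK$, one has $\xi^p\neq 1$ and $\xi^{p-1}\neq 1$. Let
$e\in W\otimes\bar{\KK}$ be an eigenvector of the generator with eigenvalue
$\xi$. Since $X$ is smooth, the differential of $f$ at $e$ is non-zero on some
eigenvector $e'\in V\otimes\bar{\KK}$. The invariance of $f$ implies that the
eigenvalue of $e'$ is $\xi^{1-p}$. It is different from $1$, so it equals
$\sigma(\xi)$ for some $\sigma\in\Gal(\LL/\KK)$. Thus
$\xi=\sigma^p(\xi)=\xi^{(1-p)^p}$, which means that $\xi^q=1$.
\end{proof}

\begin{corollary}\label{corollary:primes}
Every prime $\ell\neq p$ that divides $|G|$ is greater than $p+1$. The action of
$G$ can be normalized.
\end{corollary}

\begin{proof}
A subgroup of order $\ell$ falls into case~(b). So the $\ell$-th roots of unity
generate an extension of degree $p$, and $p$ divides $\ell-1$. Since $p+1$ is
not a prime, we get $\ell>p+1$. The dimensions of the irreducible summands of
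$V\otimes\bar{\KK}$ divide $|G|$, and hence are equal to $1$ or $p$. So either
$G$ is abelian, or there is a unique one-dimensional summand, which is then
defined over~$\KK$.
\end{proof}

From now on the action of $G$ is normalized.

\begin{lemma}\label{lemma:Sylow}
A Sylow $p$-subgroup $P\subset G$ is abelian and has an abelian normal
complement.
\end{lemma}

\begin{proof}
Suppose that $P$ is not abelian. Then it acts irreducibly on $W$. As $p$ is odd,
$P$ has a non-cyclic normal elementary abelian subgroup $E$, see
\cite[Theorem~5.4.10]{Gorenstein}. The action of $E$ on $W$ is diagonalizable
over $\KK$ and is not scalar, and $P$ permutes its eigenspaces transitively. So
there are $w\in W$ and $g\in P$ such that $w$ and $gw$ are eigenvectors of $E$
with different characters. The binary form $f(sw+t\,gw)$ is $E$-invariant, and
therefore has no mixed terms. Hence
$$
f(w-gw)=f(w)-f(gw)=0,
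$$
which is impossible. Thus $P$ is abelian.

Let $Q$ be the quotient of the normalizer of $P$ by its centralizer. The order of
$Q$ is coprime to $p$, and $Q$ acts faithfully on the set of at most $p$
characters of $P$ that occur in $W\otimes\bar{\KK}$. By
Corollary~\ref{corollary:primes} the group $Q$ is trivial. Burnside's transfer
theorem \cite[Theorem~7.4.3]{Gorenstein} now provides a normal complement $C_0$
to $P$. All prime divisors of $|C_0|$ exceed $\dim W$, so
$W\otimes\bar{\KK}$ is a sum of one-dimensional representations of $C_0$. Hence
$C_0$ is abelian.
\end{proof}

The bound will be attained on a deformation of a twisted Klein hypersurface.

\begin{example}\label{example:sharp}
Let $p\ge 5$. One has $q\equiv p^2\pmod{p^3}$, so $r=q/p^2$ is an integer
coprime to $p$, and $r>1$. Let $\xi$ be a primitive $r$-th root of unity, and let
$\LL=\QQ(\xi)$. The rule $\sigma(\xi)=\xi^{1-p}$ defines an automorphism of $\LL$
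of order $p$ that fixes no non-trivial power of $\xi$. Let $\Bbbk=\LL^\sigma$, and
let $s$ and $t$ be variables. Over $\Bbbk(s,t)$, consider the hypersurface
$X_0\subset\PP(\Bbbk\oplus\LL)\cong\PP^p$ given by
$$
tx_0^p+\Nm(x)+s\Tr\big(x^{p-1}\sigma(x)\big)=0.
$$

Over $\LL$ the last form becomes $\sum x_i^{p-1}x_{i+1}$, where the indices
$1,\ldots,p$ are taken cyclically. At a critical point of this form one has
$(p-1)x_i^{p-2}x_{i+1}+x_{i-1}^{p-1}=0$ for all $i$. If one coordinate vanishes,
then all of them do. Otherwise the non-zero numbers $M_i=x_i^{p-1}x_{i+1}$
satisfy $M_{i-1}=(1-p)M_i$ for all $i$, which is absurd. So this form is smooth.
Hence so is the generic member $\Nm(x)+s\Tr(x^{p-1}\sigma(x))$ of the pencil, and
$X_0$ is smooth.

Call a form of degree $p$ \emph{good} if it has no non-trivial zeros over
extensions of degree coprime to $p$. The form $\Nm$ is good over $\Bbbk$. For a
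field $k$ of characteristic zero, every extension of $k(s)$ of degree coprime to
$p$ has a discrete valuation over $s=0$ whose ramification index and residue
degree are coprime to $p$. Reducing at such a valuation, we see that
$\Nm(x)+s\Tr(x^{p-1}\sigma(x))$ is good over $\Bbbk(s)$. At a similar valuation
over $t=0$, the orders of the values of this form at non-zero vectors are
divisible by $p$, while the order of $tx_0^p$ for $x_0\neq 0$ is not. So the
equation of $X_0$ is good.

Since $\Nm(\xi)=1$ and $\xi^{p-1}\sigma(\xi)=1$, the maps $x\mapsto\xi x$ and
$x\mapsto\sigma(x)$ preserve $X_0$. They generate a non-abelian group
$\mumu_r\rtimes\mumu_p$. By Corollary~\ref{corollary:primes} its order has no
prime divisors less than $p$, so its abelian subgroups have index at least $p$.
For instance, for $p=5$ we get an action of $\mumu_{41}\rtimes\mumu_5$ on a
quintic fourfold.
\end{example}

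\begin{proof}[Proof of Theorem~\ref{theorem:hypersurface}]
By Lemma~\ref{lemma:Sylow} one has $G=C_0\rtimes P$ with $C_0$ and $P$ abelian.
If $C_0$ is trivial, then assertion~(i) follows from
Lemma~\ref{lemma:abelian-hypersurface}. Otherwise $C_0$ falls into case~(b) of
that lemma and generates a field $\LL\subset\End(W)$ of degree $p$, which is its
own centralizer. Conjugation gives a homomorphism
$G\to\Gal(\LL/\KK)\cong\mumu_p$. Its kernel $C$ lies in $\LL^*$ and contains
$C_0$. So $C$ also falls into case~(b), and is cyclic of order dividing $q$. This
proves~(i).

For $p=3$ assertion~(ii) is \cite[Theorem~1.4(ii)]{Sh-cubic}. For $p\ge 5$ we use
the theorem of T.\,de\,Fernex \cite{deFernex}: a smooth complex hypersurface of
degree $N\ge 4$ in $\PP^N$ is birationally superrigid, and in particular all its
birational automorphisms are biregular. By the Lefschetz principle
$\Bir(X)=\Aut(X)$, and (ii) follows from~(i). Finally,
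Example~\ref{example:sharp} proves~(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albert}
A.\,A.\,Albert, \emph{Structure of algebras}, AMS Colloquium Publications 24, 1939.

\bibitem{AS}
V.\,Alexeev, S.\,Schreieder, \emph{Two proofs of the Cassels--Swinnerton-Dyer
conjecture for cubic surfaces}, arXiv:2609.15930.

\bibitem{BCDP}
J.\,Blanc, I.\,Cheltsov, A.\,Duncan, Yu.\,Prokhorov, \emph{Finite quasisimple
groups acting on rationally connected threefolds}, Math. Proc. Cambridge Philos.
Soc. 174 (2023).

\bibitem{BP}
F.\,Bogomolov, Yu.\,Prokhorov, \emph{On stable conjugacy of finite subgroups of
the plane Cremona group,~I}, Cent. Eur. J. Math. 11 (2013).

\bibitem{CTS}
J.-L.\,Colliot-Th\'el\`ene, J.-J.\,Sansuc, \emph{La descente sur les
vari\'et\'es rationnelles,~II}, Duke Math. J. 54 (1987).

\bibitem{deFernex}
T.\,de\,Fernex, \emph{Birationally rigid hypersurfaces}, Invent. Math. 192
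(2013); erratum, ibid. 203 (2016).

\bibitem{GS}
P.\,Gille, T.\,Szamuely, \emph{Central simple algebras and Galois cohomology},
Cambridge University Press, 2006.

\bibitem{GL}
V.\,Gonz\'alez-Aguilera, A.\,Liendo, \emph{On the order of an automorphism of a
smooth hypersurface}, arXiv:1102.3443.

\bibitem{Gorenstein}
D.\,Gorenstein, \emph{Finite groups}, 2nd edition, Chelsea, 1980.

\bibitem{Hartshorne}
R.\,Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{Kollar}
J.\,Koll\'ar, \emph{Severi--Brauer varieties; a geometric treatment},
arXiv:1606.04368.

\bibitem{Krashen}
D.\,Krashen, \emph{Birational maps between generalized Severi--Brauer
varieties}, J. Pure Appl. Algebra 212 (2008).

\bibitem{MM}
H.\,Matsumura, P.\,Monsky, \emph{On the automorphisms of hypersurfaces},
J. Math. Kyoto Univ. 3 (1964).

\bibitem{Pierce}
R.\,Pierce, \emph{Associative algebras}, Springer, 1982.

\bibitem{Roquette}
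P.\,Roquette, \emph{Isomorphisms of generic splitting fields of simple
algebras}, J. Reine Angew. Math. 214/215 (1964).

\bibitem{Savelyeva}
A.\,Savelyeva, \emph{Finite subgroups of automorphism groups of Severi--Brauer
varieties}, arXiv:2503.20514.

\bibitem{Sh-SB}
C.\,Shramov, \emph{Birational automorphisms of Severi--Brauer surfaces},
arXiv:1907.04364.

\bibitem{Sh-cubic}
C.\,Shramov, \emph{Automorphisms of cubic surfaces without points},
arXiv:2006.02531.

\bibitem{STV}
C.\,Shramov, A.\,Trepalin, A.\,Vikulova, \emph{Birational automorphisms of del
Pezzo surfaces without points}, arXiv:2612.33506.

\bibitem{ShVi}
C.\,Shramov, A.\,Vikulova, \emph{Automorphisms of del Pezzo surfaces without
points}, arXiv:2505.11596.

\bibitem{SV}
C.\,Shramov, V.\,Vologodsky, \emph{Automorphisms of pointless surfaces},
arXiv:1807.06477.

\bibitem{Sonina-Aut}
A.\,Sonina, \emph{Finite subgroups of automorphism groups of Severi--Brauer
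varieties of prime degree}, arXiv:2508.03916.

\bibitem{Sonina-Bir}
A.\,Sonina, \emph{Finite subgroups of birational automorphism groups of
Severi--Brauer surfaces}, arXiv:2611.09981.

\bibitem{Vikulova}
A.\,Vikulova, \emph{Birational automorphism groups of Severi--Brauer surfaces
over the field of rational numbers}, arXiv:2211.11456.

\end{thebibliography}

\end{document}
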